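\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Gnp}{\G_{n,p}}
\newcommand{\cl}[1]{\langle #1\rangle_H}

\begin{document}

\title[Weak saturation by merging and doubling]
{Weak saturation of random graphs\\ by merging and doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the bounds of Bartha and Kolesnik on the threshold $p_c$ for the random graph $\Gnp$ to be weakly $H$-saturated. Their general lower bound follows from a deterministic merging process and one union bound. Their upper bound for strictly balanced $H$ follows by repeatedly doubling the neighborhood of a single vertex. The second argument needs no strictness, and applies to every balanced graph other than a cycle. Neither proof uses witness graphs or ladders.
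\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

{\it Weak saturation} goes back to Bollob\'as \cite{B68}. Fix a graph $H$, and call a graph $K$ {\it closed} if no copy of $H$ on the vertices of $K$ has exactly one edge outside of $K$. Starting from a graph $G$ and adding such edges for as long as possible, we arrive at the smallest closed graph $\cl{G}$ containing $G$. When $\cl{G}$ is complete, $G$ is said to be {\it weakly $H$-saturated}, or to {\it $H$-percolate}. Balogh, Bollob\'as and Morris \cite{BBM12} began the study of the threshold
\[
p_c(n,H)=\inf\{p>0:\P(\cl{\Gnp}=K_n)\ge1/2\}
\]
for the Erd\H{o}s--R\'enyi graph $\Gnp$.

Bartha and Kolesnik \cite{BK24} proved a lower bound on $p_c$ for general $H$, and an upper bound with no logarithmic factor for strictly balanced $H$. Our aim is to give simpler proofs of both results (Theorems \ref{T_LB} and \ref{T_UB} below), and so also of their consequence for balanced graphs (Theorem \ref{T_bal}). The only outside tools are the inequalities of Markov, Chernoff and Janson.

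For cliques, $p_c$ was located up to poly-logarithmic factors in \cite{BBM12}. Its asymptotics are now known, by \cite{AK18,K22} for $K_4$, and by Bartha, Kolesnik, Kronenberg and Peled \cite{BKKP25} for $K_r$ with $r\ge5$. For every $H$, Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii \cite{KMNPPZ26} have shown that $p_c=n^{-1/\rho+o(1)}$, where $\rho=\rho(H)$ is an infimum over all graphs that add a given edge. When $\rho>1$, their bounds are $\Omega(1/\log n)\le n^{1/\rho}p_c\le O(\log^2n)$. For balanced $H$, these do not give the logarithmic precision of \cite{BK24}, and their evaluation of $\rho$ relies on the extremal estimate proved there.

\subsection{Balanced graphs}

Write $v_F$, $e_F$ and $\delta_F$ for the number of vertices, number of edges and minimum degree of a graph $F$. As in \cite{BK24}, it is a standing assumption that $v_H\ge4$ and $\delta_H\ge2$. Then
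\[
\lambda=\frac{e_H-2}{v_H-2}\ge1.
\]

\begin{defn}
The graph $H$ is {\it balanced} if $(e_F-1)/(v_F-2)\le\lambda$ whenever $F\subset H$ and $3\le v_F<v_H$. It is {\it strictly balanced} if all of these inequalities are strict.
\end{defn}

We will use this condition in the form
\begin{equation}\label{E_bal}
e_F\le\lambda(v_F-2)+1\qquad\text{for all $F\subsetneq H$ with $v_F\ge2$.}
\end{equation}
The two extra cases are automatic: $e_F\le1$ if $v_F=2$, and $e_F\le e_H-1$ if $v_F=v_H$.

\begin{thm}[{\cite[Theorem 2]{BK24}}]\label{T_bal}
Every balanced graph $H$ satisfies $p_c(n,H)=n^{-1/\lambda+o(1)}$.
\end{thm}

\subsection{General lower bound}

Without assuming that $H$ is balanced, put
\[
\lambda_*=\min\left\{\frac{e_H-e_F-1}{v_H-v_F}:F\subset H,\ 2\le v_F<v_H\right\}.
\]
A subgraph that misses a vertex misses at least two edges, so $\lambda_*>0$.

\begin{thm}[{\cite[Theorem 4]{BK24}}]\label{T_LB}
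If $v_H\ge4$ and $\delta_H\ge2$, then
\[
p_c(n,H)\ge\Omega\big(n^{-1/\lambda_*}(\log n)^{1/\lambda_*-1}\big).
\]
\end{thm}

The proof in \cite{BK24} builds on \cite{BBM12}. It assigns a witness graph to each added edge, replays its construction by the red edge algorithm, and tracks the components of an auxiliary graph during the replay. We replace these three constructions by one process that merges edge-disjoint subgraphs of $G$. It is modelled on the rectangle merging of Aizenman and Lebowitz \cite{AL88} and on the clique process used for $K_4$ in \cite[Section 4]{BBM12}. The inequality that it preserves, and the count showing that it is preserved, come from \cite[Lemma 12]{BK24}. The union bound is a shortened form of those in \cite{BBM12,BK24}.

\subsection{Upper bound for balanced graphs}

If $H$ is strictly balanced then $\lambda>1$, as is seen by taking $F$ to be a path with two edges. Hence the next result contains \cite[Theorem 6]{BK24}.

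\begin{thm}\label{T_UB}
Let $H$ be balanced. If $\lambda>1$, and in particular if $H$ is strictly balanced, then
\[
p_c(n,H)\le O(n^{-1/\lambda}).
\]
If $\lambda=1$, then $p_c(n,H)\le O((\log n)/n)$.
\end{thm}

A balanced graph with $\lambda=1$ is 2-regular with no shorter cycle inside it, and so is a cycle. In that case the logarithm is needed, because isolated vertices stay isolated. The first bound appears to be new in general for graphs that are balanced but not strictly so, such as $K_{3,4}$. It is asked in \cite[Section 1.6]{KMNPPZ26} whether $p_c=O(n^{-1/\rho})$ whenever $\rho>1$. Since $\rho=\lambda$ for balanced graphs \cite[Section 1.5]{KMNPPZ26}, Theorem \ref{T_UB} answers this for all balanced $H$.

The upper bounds in \cite{BBM12,BK24,BKKP25} add a given edge by means of a ladder or tree of logarithmically many copies of $H$. Most of the work lies in controlling how two such structures overlap. We only ever look for copies of one fixed graph, namely $H$ minus a vertex.

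\subsection{Outline}

Theorem \ref{T_LB} is proved in Section \ref{S_LB}, and Theorems \ref{T_UB} and \ref{T_bal} in Section \ref{S_UB}.

The idea behind the upper bound is as follows. Fix a vertex of the random graph, and let $S$ be the set of its neighbors found so far. A suitably placed copy of $H$ minus a vertex gives it a further neighbor. If $np^\lambda$ is constant and $|S|=snp$, then the expected number of such copies is of order at least $s^{\delta_H-1}np$. When $H$ is balanced and $\lambda>1$ we have $\delta_H\ge3$, so this is at least quadratic in $s$. Doubling $S$ therefore becomes cheaper as $S$ grows. We can afford a fresh random graph for each doubling, with edge probabilities that decrease geometrically, and so the rounds are independent.

Accelerating growth of a vertex set is familiar from bootstrap percolation on random graphs and hypergraphs \cite{JLTV12,MN21}, and is used to grow a clique when $H=K_4$ in \cite{BBM12,AK18}. Here the growing object is a star. Exposure in several rounds is, of course, a standard device.

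\subsection{Notation}

The vertex and edge sets of $G$ are $V[G]$ and $E[G]$, and subgraphs need not be induced. We put $[n]=\{1,\ldots,n\}$. An {\it embedding} of $J$ in $G$ is an injection $V[J]\to V[G]$ that sends edges to edges. Logarithms are natural, implicit constants depend only on $H$, and $n$ is always large in terms of $H$. Since $H$-percolation is an increasing property, each bound on $p_c$ may be checked at a single value of $p$.

\section{A general lower bound}\label{S_LB}

Call a graph $P$ {\it dense} if
\begin{equation}\label{E_dense}
e_P\ge\lambda_*(v_P-v_H)+e_H-1.
\end{equation}
The lower bound rests on the following deterministic statement, which is proved in Section \ref{S_merge}.

\begin{prop}\label{P_merge}
Let $G$ be an $H$-percolating graph on $n$ vertices. If $L\ge2$ and $Le_G<\binom n2$, then $G$ has a dense subgraph $P$ with $L<v_P\le e_HL$.
\end{prop}

\subsection{Proof of the lower bound}

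Taking $F$ to be a single edge in the definition of $\lambda_*$ gives $\lambda_*(v_H-2)\le e_H-2$. Hence a dense graph on $k$ vertices has more than $\lambda_*(k-2)$ edges.

\begin{proof}[Proof of Theorem \ref{T_LB}]
Put $L=\log n$ and $C=3e_H/\lambda_*$, and fix $\alpha>0$ with $3(C\alpha)^{\lambda_*}\le\exp(-3)$. Let
\[
p=\alpha n^{-1/\lambda_*}L^{1/\lambda_*-1},
\qquad\text{so that}\qquad
Lp=\alpha(L/n)^{1/\lambda_*}\to0.
\]
By Markov's inequality, $\Gnp$ has fewer than $\binom n2/L$ edges, except with probability at most $Lp$.

For $L<k\le e_HL$, put $m=\lceil\lambda_*(k-2)\rceil\ge\lambda_*k/2$. Using $\binom ab\le(3a/b)^b$ and $CLp<1$, the probability that some $k$ vertices span at least $m$ edges is at most
\begin{align*}
\binom nk\binom{\binom k2}{m}p^m
&\le\left(\frac{3n}{L}\right)^k(CLp)^{\lambda_*(k-2)}\\
&=\left(\frac{3n}{L}\right)^2\big[3(C\alpha)^{\lambda_*}\big]^{k-2}
\le n^2\exp(-3(k-2)).
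\end{align*}
The sum over $k>L$ is $O(1/n)$. By Proposition \ref{P_merge}, the probability that $\Gnp$ $H$-percolates tends to $0$.
\end{proof}

\subsection{The merging process}\label{S_merge}

\begin{proof}[Proof of Proposition \ref{P_merge}]
We maintain a family of subgraphs of $G$, called {\it pieces}, that have no isolated vertices and whose edge sets partition $E[G]$. Each piece will be either a single edge or dense. At the start, every edge is a piece. A piece {\it covers} a pair of vertices if it contains both of them. Let $K\supset G$ be the graph of all covered pairs.

Suppose that no piece has more than $L$ vertices. Then a piece $P$ covers at most $Lv_P/2\le Le_P$ pairs, so $e_K\le Le_G<\binom n2$. Since $G$ $H$-percolates, $K$ cannot be closed. Hence some copy $H'$ of $H$ has exactly one uncovered edge $f$. Assign each of the other edges of $H'$ to a piece that covers it. Let $P_1,\ldots,P_h$ be the pieces used, so that $h<e_H$. Let $F_i\subset H'$ consist of the edges assigned to $P_i$ and their endpoints, so that $V[F_i]\subset V[P_i]$. We claim that
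\begin{equation}\label{E_piece}
e_{P_i}-e_{F_i}\ge\lambda_*(v_{P_i}-v_{F_i}).
\end{equation}
If $P_i$ is a single edge, then both sides vanish. Otherwise $P_i$ is dense. As $P_i$ does not cover $f$, we have $2\le v_{F_i}<v_H$, and so $e_H-1-e_{F_i}\ge\lambda_*(v_H-v_{F_i})$. Adding this to \eqref{E_dense} for $P_i$ gives \eqref{E_piece}.

Now replace $P_1,\ldots,P_h$ by their union $P$. Every vertex of $P$ outside of $H'$ lies in some $V[P_i]\setminus V[F_i]$, and $\sum_ie_{F_i}=e_H-1$. Summing \eqref{E_piece}, we obtain
\[
e_P-(e_H-1)\ge\lambda_*\sum_i(v_{P_i}-v_{F_i})\ge\lambda_*(v_P-v_H),
\]
so $P$ is dense. Moreover, since $\delta_H\ge2$, each endpoint of $f$ is in some $F_i$. Thus $P$ covers $f$, and $K$ has gained an edge.

This step cannot be repeated forever, so at some point it creates a piece with more than $L$ vertices. The first such piece is dense, and has at most $e_HL$ vertices.
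\end{proof}

\section{Upper bound for balanced $H$}\label{S_UB}

In this section $H$ is balanced, and we abbreviate $v=v_H$.

\subsection{Embeddings in a random graph}

We recall Janson's inequality \cite[Theorem 2.18(ii)]{JLR00}. Given a family of nonempty subsets of $E[K_n]$, let $X$ count those contained in $\G_{n,q}$. Then
\[
\P(X=0)\le\exp(-(\E X)^2/\Delta),
\qquad
\Delta=\sum_{B\cap B'\ne\emptyset}q^{|B\cup B'|},
\]
where the sum is over ordered pairs of members of the family, including $B=B'$. The following consequence is standard.

\begin{lemma}\label{L_embed}
Let $J$ be a graph with $\ell$ vertices, none of them isolated. For each $u\in V[J]$, let $V_u\subset[n]$ have at least $\ell$ elements. For $U\subset V[J]$ spanning $e(U)$ edges of $J$, put $\mu_U=q^{e(U)}\prod_{u\in U}|V_u|$. Then the probability that there is no embedding $\phi$ of $J$ in $\G_{n,q}$ with $\phi(u)\in V_u$ for all $u$ is at most
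\[
\exp\Big(-(4\ell)^{-\ell}\min_{e(U)\ge1}\mu_U\Big).
\]
\end{lemma}

\begin{proof}
Suppose first that the $V_u$ are disjoint, and let $X$ count the embeddings. Different maps $\phi$ give different edge sets, and $\E X=\mu_{V[J]}$. Two maps that agree exactly on $U$ share $e(U)$ edges, and such pairs contribute at most $(\E X)^2/\mu_U$ to $\Delta$. Hence $\P(X=0)\le\exp(-2^{-\ell}\min_{e(U)\ge1}\mu_U)$.

In general, go through the sets $V_u$ from smallest to largest, and greedily choose disjoint subsets of sizes $\lfloor|V_u|/\ell\rfloor\ge|V_u|/(2\ell)$. Passing to these subsets divides each $\mu_U$ by at most $(2\ell)^\ell$.
\end{proof}

\subsection{Doubling a neighborhood}

Fix an edge $xy$ of $H$. Let $J$ be obtained from $H$ by deleting the vertex $x$, and let $R$ be the set of neighbors of $x$ other than $y$. As $\delta_H\ge2$, no vertex of $J$ is isolated.

It is convenient to work on the $n+1$ vertices $\{0\}\cup[n]$, with $0$ in the role of $x$.

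\begin{defn}
For a graph $G$ and a set $S\subset[n]$, let $\Gamma_G(S)$ be the set of all vertices $\phi(y)$, where $\phi:V[J]\to[n]$ is an embedding of $J$ in $G$ with $\phi(R)\subset S$.
\end{defn}

If a closed graph contains $G$ and joins $0$ to all of $S$, then it joins $0$ to all of $\Gamma_G(S)$. Indeed, setting $\phi(x)=0$ gives a copy of $H$ in which only the edge from $0$ to $\phi(y)$ could be missing.

Put
\[
p_0=n^{-1/\lambda},\qquad
\theta=\min\{1,\lambda-1\},\qquad
A=2(8v^2)^v,
\]
and
\[
q(k)=Ap_0\left(\frac{np_0}{k}\right)^{\theta/e_H}.
\]

\begin{lemma}\label{L_double}
Let $k$ be an integer with $np_0+2\log n\le k\le n$, and let $S\subset[n]$ be a fixed set with $|S|\ge k/4$. If $G=\G_{n,q(k)}$, then
\[
\P\big(|\Gamma_G(S)|<(1-1/v)k\big)\le n^{-2}.
\]
\end{lemma}

\begin{proof}
Partition $[n]$ into $k$ blocks, each of size at least $n/(2k)$. If $|\Gamma_G(S)|<(1-1/v)k$, then $\Gamma_G(S)$ misses at least $k/v$ blocks. Their union $Y$ has at least $n/(2v)$ elements, and there are at most $2^k$ possibilities for $Y$. Since $2^k\exp(-2k)\le\exp(-k)\le n^{-2}$, it is enough to show, for each fixed $Y$ with $|Y|\ge n/(2v)$, that
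\begin{equation}\label{E_miss}
\P(\Gamma_G(S)\cap Y=\emptyset)\le\exp(-2k).
\end{equation}

We apply Lemma \ref{L_embed} with $V_y=Y$, with $V_u=S$ for $u\in R$, and with $V_u=[n]$ for all other $u$. Write $k=snp_0$, so that $1\le s\le1/p_0$. Suppose that $U\subset V[J]$ has $m$ vertices, $j$ of which are in $R$, and that it spans $i\ge1$ edges. As $1\le i\le e_H$, we have $q(k)^i\ge As^{-\theta}p_0^i$. Therefore
\[
\mu_U\ge(2v)^{-v}As^{-\theta}\nu,
\qquad\text{where}\qquad
\nu=n^m(sp_0)^jp_0^i.
\]
We check that $\nu\ge s^\theta k$.

{\it Case 1: $j\ge2$.} The $i$ edges in $U$ and the $j$ edges from $x$ to $U\cap R$ form a subgraph of $H$ on $m+1$ vertices that omits $xy$. By \eqref{E_bal}, $i+j\le\lambda(m-1)+1$. Since $np_0^\lambda=1$, it follows that
\[
\nu\ge s^jnp_0=s^{j-1}k\ge sk\ge s^\theta k.
\]

{\it Case 2: $j\le1$.} Here $(sp_0)^j\ge sp_0$. Applying \eqref{E_bal} to the subgraph induced by $U$ gives $i\le\lambda(m-2)+1$, and so
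\[
\nu\ge(sp_0)\,n^2p_0=knp_0=kp_0^{1-\lambda}\ge s^{\lambda-1}k\ge s^\theta k.
\]

In both cases $\mu_U\ge(2v)^{-v}Ak=2k(4v)^v$, so \eqref{E_miss} follows from Lemma \ref{L_embed}.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{T_UB}]
Put $k_0=\lceil np_0+2\log n\rceil$ and $k_t=\min\{2k_{t-1},n\}$, stopping at the first $T$ with $k_T=n$. Then $T=O(\log n)$, and $k_t\ge2^{t-1}np_0$ for $1\le t\le T$. Let $G_0,\ldots,G_T$ be independent random graphs on $\{0\}\cup[n]$, where $G_0$ has edge probability $4k_0/n$, and $G_t$ has edge probability $q(k_t)$ for $t\ge1$. Their union $G$ is distributed as $\G_{n+1,p}$, for some
\[
p\le\frac{4k_0}{n}+Ap_0\sum_{t=1}^T2^{-(t-1)\theta/e_H}.
\]
If $\lambda>1$ then $\theta>0$, and so $p=O(n^{-1/\lambda})$. If $\lambda=1$ then $p=O((\log n)/n)$. It remains to show that $G$ $H$-percolates with high probability.

Let $S_0$ be the neighborhood of $0$ in $G_0$, and put $S_t=\Gamma_{G_t}(S_{t-1})$. By induction, $\cl{G}$ joins $0$ to all of $S_t$, for every $t$. Say that round $t$ {\it succeeds} if $|S_t|\ge(1-1/v)k_t$. The size of $S_0$ is binomial with mean $4k_0$. By Chernoff's bound \cite[Theorem 2.1]{JLR00},
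\[
\P(|S_0|\le k_0)\le\exp\left(-\frac{(3k_0)^2}{2\cdot4k_0}\right)\le n^{-2}.
\]
If round $t-1$ succeeds, then $|S_{t-1}|\ge3k_{t-1}/4\ge k_t/4$. As $G_t$ is independent of $S_{t-1}$, Lemma \ref{L_double} shows that round $t$ then fails with conditional probability at most $n^{-2}$. Thus $0$ has degree at least $(1-1/v)n$ in $\cl{G}$, except with probability at most $(T+1)n^{-2}=o(1/n)$.

By symmetry and a union bound, with high probability every vertex has at most $n/v$ non-neighbors in $\cl{G}$. In that case any set of at most $v-1$ vertices has a common neighbor, since $(v-1)(n/v+1)<n+1$. Any two vertices $a,b$ can therefore be extended greedily to a set of $v$ vertices in which all pairs, except perhaps $ab$, are adjacent in $\cl{G}$. This set carries a copy of $H$ through $ab$. As $\cl{G}$ is closed, it contains $ab$. Hence $\cl{G}$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T_bal}]
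If $F\subset H$ and $2\le v_F<v_H$, then \eqref{E_bal} and $e_H=\lambda(v_H-2)+2$ give $e_H-e_F-1\ge\lambda(v_H-v_F)$, with equality when $F$ is a single edge. Thus $\lambda_*=\lambda$, and the result follows from Theorems \ref{T_LB} and \ref{T_UB}.
\end{proof}

\end{document}
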